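\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Xscr}{\mathscr{X}}
\newcommand{\Dscr}{\mathscr{D}}
\newcommand{\Uscr}{\mathscr{U}}
\newcommand{\Vscr}{\mathscr{V}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Qfrak}{\mathfrak{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\bn}{{\boldsymbol{\nu}}}
\DeclareMathOperator{\Pic}{Pic}
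\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newenvironment{definition}{\begin{defin}}{\hfill$\oslash$\end{defin}}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newenvironment{remark}{\begin{rem}}{\hfill$\triangle$\end{rem}}
\numberwithin{equation}{section}

\begin{document}

\title[Degenerations of framed sheaves on root stacks]{Degenerations of framed sheaves on root stacks\\ and moduli spaces on ALE spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\sc Abstract.} \small
Bruzzo, Pedrini, Sala and Szabo compactified the minimal resolution of $\CC^2/\Z_k$ to a root toric stack. They showed that the moduli spaces of framed sheaves on it are smooth quasi-projective varieties, and found their dimension by means of the To\"en--Riemann--Roch theorem. We give a shorter proof, starting from the same general existence theorem for moduli schemes. Every framed sheaf degenerates explicitly to a subsheaf of finite colength in a sum of line bundles, and there the dimension is obtained from Riemann--Roch on $\PP^1$. Neither the inertia stack nor sums over roots of unity appear. Joining these special sheaves by affine lines also proves irreducibility, without quiver varieties or Morse theory.
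\end{quote}

\tableofcontents

\section{Introduction and summary}

\subsection{Background}

Let $X_k$ be the minimal resolution of the $A_{k-1}$ singularity $\CC^2/\Z_k$, where $k\geq2$. An instanton on $X_k$ has a holonomy at infinity, which is a representation of $\Z_k$ \cite{KN}. To record this holonomy algebraically, Bruzzo, Pedrini, Sala and Szabo \cite{BPSS} add a stacky curve $\Dscr_\infty$ to $X_k$, and study torsion free sheaves on the resulting orbifold $\Xscr_k$ with a framing along $\Dscr_\infty$. The locally free ones correspond to instantons \cite{ES}. The gauge theory partition functions of \cite{BPSS} are integrals over the moduli spaces of these sheaves. They rest on the theorem of \cite[Section~4.2]{BPSS}, which says that the moduli spaces are smooth quasi-projective varieties and gives their dimension.

In that proof, the moduli schemes and their deformation theory are taken from the general theory of Bruzzo and Sala \cite{BS}, and smoothness follows from a vanishing argument. Most of the work goes into the dimension formula \cite[Appendices~A and~B]{BPSS}. There the To\"en--Riemann--Roch formula \cite{Toen} is evaluated on the $k(2\tilde k-1)$ components of the inertia stack, where $\tilde k:=k/\gcd(k,2)$, and the resulting sums over roots of unity are computed separately for even and odd $k$.

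Another approach goes through ADHM data. Nakajima \cite{Nak} identified moduli spaces of framed sheaves on a closely related V-manifold with quiver varieties. These have a known dimension, and they are connected by a theorem of Crawley-Boevey \cite{CB}. The corresponding identification for $\Xscr_k$ is stated in \cite{BPSS} as a conjecture. For Hirzebruch surfaces, Bruzzo, Poghossian and Tanzini \cite{BPT} deduced irreducibility from a Morse-theoretic computation of the Poincar\'e polynomial.

\subsection{Overview}

Our argument has three steps.
\begin{itemize}
\item The tautological line bundles twisted by $-\Dscr_\infty$ have no cohomology (Lemma~\ref{lem:acyclic}). The reason is that a sequence whose increments lie in a set of two consecutive integers is monotone. Riemann--Roch on the exceptional curves then gives every Euler characteristic of a line bundle that we need.
\item Rescaling the equation of $\Dscr_\infty$, and then passing to an associated graded sheaf, degenerates any framed sheaf to a subsheaf of finite colength in a sum of line bundles (Proposition~\ref{prop:degeneration}). The dimension formula is read off at this point of the moduli space.
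\item A chain of exceptional curves can be moved from one summand to another along an affine line in the moduli space. Such moves connect all the special sheaves (Section~\ref{sec:irreducibility}).
\end{itemize}
The first two steps replace the two appendices of \cite{BPSS}. The third is needed because varieties are irreducible in the conventions of \cite{BPSS}, although the proof given there does not discuss connectedness.

Besides standard facts about toric stacks and Serre duality, we use the theorem of \cite{BS} which defines the moduli scheme and identifies its tangent and obstruction spaces, exactly as \cite{BPSS} does. These inputs are stated in Section~\ref{sec:prelim}. From \cite{BPSS} we take only definitions.

Several ingredients have precedents. The vanishing argument of Proposition~\ref{prop:vanishing} is the usual one \cite{NY,GL,BPSS}. The recursion along exceptional curves in Proposition~\ref{prop:euler} is used to compute torus weights in \cite{NY}, \cite{BPT} and \cite[Appendix~C]{BPSS}. In the last of these its initial value is deduced from To\"en--Riemann--Roch; we prove the initial value directly and reverse the implication. The use of a contracting torus action, and the splitting of its fixed sheaves, also come from \cite{NY,BPT}. We construct the limits by extension across codimension two, in the spirit of Langton \cite{Langton}. Lemma~\ref{lem:points} is the classical connectedness argument for Hilbert and Quot schemes of points \cite{Fogarty,EL}. Finally, our moves are analogous to Ryser's interchanges of matrices with given row and column sums \cite{Ryser}.

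\subsection{Summary of results}

Fix $s\in\Z$ and $\vec w=(w_0,\dots,w_{k-1})\in\N^k$ with $r:=\sum_i w_i>0$. These data determine a framing sheaf $\Fcal_\infty^{s,\vec w}$ on $\Dscr_\infty$. Let $\Mcal_{r,\vec u,\Delta}(\Xscr_k,\Dscr_\infty,\Fcal_\infty^{s,\vec w})$ be the moduli space of framed sheaves of rank $r$ and discriminant $\Delta$, with first Chern class labelled by $\vec u\in\Z^{k-1}$ (see Section~\ref{sec:framed}). Write $C$ for the Cartan matrix of type $A_{k-1}$, and $\vec w(j):=(w_j,\dots,w_{k-1},w_0,\dots,w_{j-1})$.

\begin{theorem*}[Theorem~\ref{thm:main}]
Whenever it is nonempty, $\Mcal_{r,\vec u,\Delta}(\Xscr_k,\Dscr_\infty,\Fcal_\infty^{s,\vec w})$ is smooth, irreducible and quasi-projective, of dimension
\[
2r\,\Delta-\frac12\,\sum_{j=1}^{k-1}\,(C^{-1})^{jj}\ \vec w\cdot\vec w(j)\ .
\]
Its tangent space at $[(\Ecal,\phi)]$ is $\Ext^1(\Ecal,\Ecal(-\Dscr_\infty))$.
\end{theorem*}

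\section{Preliminaries on stacks}\label{sec:prelim}

We work over $\CC$, and write $\chi(\Ecal,\Gcal):=\sum_i(-1)^i\dim\Ext^i(\Ecal,\Gcal)$.

\subsection{Toric stacks}

We refer to \cite{BCS,FMN} for the following. Take a complete fan in $\Q^2$ and a nonzero lattice vector $b_\rho$ on each ray $\rho$. The associated toric orbifold is $\Xscr=[Y/G]$. Here $Y$ is the set of points $(z_\rho)$ of affine space for which the rays with $z_\rho=0$ lie in a common cone, and
\[
G=\Big\{(t_\rho)\ \Big|\ t_\rho\in\CC^*\,,\ \textstyle\prod_\rho t_\rho^{\langle m,b_\rho\rangle}=1\ \text{ for all } m\in\Z^2\Big\}\ .
\]
The stack $\Xscr$ is smooth and projective. Its Picard group is the character group of $G$. It is generated by the divisors $\Dscr_\rho=\{z_\rho=0\}$, with relations $\sum_\rho\langle m,b_\rho\rangle\Dscr_\rho=0$. The canonical class is $K=-\sum_\rho\Dscr_\rho$, and Serre duality $\Ext^i(\Ecal,\Gcal)\simeq\Ext^{2-i}(\Gcal,\Ecal(K))^*$ holds for coherent sheaves \cite[Appendix~B]{BS}.

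Regard the rays as the vertices of a cycle whose edges are the two-dimensional cones. For an invariant divisor $B=\sum_\rho a_\rho\Dscr_\rho$, let $V_B$ be the subgraph induced on the vertices with $a_\rho<0$. The standard formula for the cohomology of a line bundle $\Lcal$ is
\begin{equation}\label{eq:toric}
H^p(\Xscr,\Lcal)\simeq\bigoplus_{B\,:\ \Ocal(B)\simeq\Lcal}\widetilde H^{p-1}(V_B;\CC)\ ;
\end{equation}
see \cite[Proposition~4.1]{BH} or \cite[Proposition~4.1]{Efimov}. In particular, $\Lcal$ has no cohomology if every such $V_B$ is a nonempty path.

\subsection{Framed sheaves on root stacks}

\begin{definition}
Let $\Dscr$ be a smooth divisor on a two-dimensional projective orbifold, and let $\Fcal$ be a locally free sheaf on $\Dscr$. A \emph{$(\Dscr,\Fcal)$-framed sheaf} consists of a torsion free sheaf $\Ecal$, locally free near $\Dscr$, and an isomorphism $\phi\colon\Ecal|_{\Dscr}\to\Fcal$.
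\end{definition}

The following is the case we need of \cite[Theorems~1.3 and~1.4]{BS}; a sum of line bundles of equal degree is semistable, hence a good framing sheaf in the sense of that paper.

\begin{theorem}[Bruzzo--Sala]\label{thm:BS}
Let $X$ be a normal projective toric surface, and let $D\subset X$ be an irreducible invariant curve which is big and nef and contains the singular locus. Let $\tilde\Dscr$ be its reduced preimage in the canonical orbifold $\Xscr^{\rm can}$ of $X$. Assume that the stabilizers of $\Xscr^{\rm can}$ act faithfully on the fibres of $\Ocal(\tilde\Dscr)$. Let $\Xscr$ be the $k$-th root stack of $\Xscr^{\rm can}$ along $\tilde\Dscr$, with root divisor $\Dscr$, and let $\Fcal$ be a direct sum of line bundles of equal degree on $\Dscr$.

Then the $(\Dscr,\Fcal)$-framed sheaves on $\Xscr$ with a given Hilbert polynomial have a quasi-projective fine moduli scheme. Its tangent space at $[(\Ecal,\phi)]$ is $\Ext^1(\Ecal,\Ecal(-\Dscr))$, and it is smooth if $\Ext^2(\Ecal,\Ecal(-\Dscr))=0$ at every point.
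\end{theorem}

\section{Stacky compactification of the ALE space $X_k$}

\subsection{Root toric stack}\label{sec:stack}

Let $\Xscr_k=[Y/G]$ be the toric orbifold given by the vectors
\[
b_l=(l,1)\quad(l=0,1,\dots,k)\ ,\qquad b_\infty=-\tilde k\,(b_0+b_k)\ .
\]
This is the stacky fan of \cite[Section~3.4]{BPSS}, after the change of coordinates $(x,y)\mapsto(x,x+y)$. The vector $b_\infty$ is $k$ times a primitive vector. So $\Xscr_k$ is the $k$-th root stack, along the curve at infinity, of the canonical orbifold of its coarse moduli space $\bar X_k$.

The complement of $\Dscr_\infty$ is the smooth surface $X_k$. It contains the exceptional locus $Z:=\Dscr_1\cup\dots\cup\Dscr_{k-1}$, a chain of smooth rational curves with intersection matrix $-C$. Let $\Qfrak\subset\Pic(\Xscr_k)$ be the lattice with basis $\Dscr_1,\dots,\Dscr_{k-1}$.

For a function $g\colon\{0,1,\dots,k\}\to\Z$, put
\[
D(g):=\sum_{l=0}^k g(l)\,\Dscr_l-\tilde k\,\big(g(0)+g(k)\big)\,\Dscr_\infty\ .
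\]
The relations in $\Pic(\Xscr_k)$ are precisely the $D(g)$ with $g$ affine linear. This group is torsion free, because $b_0,b_1$ is a basis of $\Z^2$. Taking $g=1$ gives $\Dscr_0+\dots+\Dscr_k=2\tilde k\,\Dscr_\infty$, whence
\begin{equation}\label{eq:canonical}
K=-(2\tilde k+1)\,\Dscr_\infty\qquad\text{and}\qquad 2\tilde k\,\Dscr_\infty^2=(\Dscr_0+\Dscr_k)\cdot\Dscr_\infty>0\ .
\end{equation}

The geometric hypotheses of Theorem~\ref{thm:BS} hold. Indeed, the curve at infinity in $\bar X_k$ contains the singular locus, and it is big and nef since it is irreducible of positive self-intersection. A nontrivial stabilizer of the canonical orbifold acts diagonally on two local coordinates, one of which is an equation of the divisor at infinity. It contains no reflections, so it acts faithfully on that coordinate.

\subsection{Tautological line bundles}

For $j=0,\dots,k-1$, set
\[
g_j(l):=\max(j-l,0)\ ,\qquad\omega_j:=D(g_j)\ ,\qquad\Rcal_j:=\Ocal_{\Xscr_k}(\omega_j)\ .
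\]
Thus $\omega_0=0$. For $j>0$ the function $g_j(l)-j(k-l)/k$ vanishes at $l=0,k$, and elsewhere it equals $jl/k-\min(j,l)=-(C^{-1})^{jl}$. Hence $\omega_j=-\sum_{l=1}^{k-1}(C^{-1})^{jl}\Dscr_l$ in $\Pic(\Xscr_k)_\Q$, which is the definition used in \cite{BPSS}. It follows that
\begin{equation}\label{eq:omega}
\omega_j\cdot\Dscr_\infty=0\qquad\text{and}\qquad\omega_j^2=-(C^{-1})^{jj}\qquad(1\leq j\leq k-1)\ ,
\end{equation}
and that $k\,\omega_1\in\Qfrak$. Also $\omega_j-j\,\omega_1\in\Qfrak$, since $g_j-jg_1$ vanishes at $0$ and $k$. Therefore
\begin{equation}\label{eq:cosets}
\omega_b-\omega_a\in\omega_j+\Qfrak\qquad\text{if}\quad b-a\equiv j\pmod k\ .
\end{equation}

On $\Dscr_\infty$ the coordinates $z_1,\dots,z_{k-1}$ are nonzero and can be normalized to $1$. The subgroup of $G$ preserving this normalization consists of the elements $(t^{\tilde k}\zeta,1,\dots,1,t^{\tilde k}\zeta^{-1},t)$ with $t\in\CC^*$ and $\zeta\in\mu_k$. So
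\[
\Dscr_\infty=\big[(\CC^2\setminus\{0\})/(\CC^*\times\mu_k)\big]\ ,\qquad (t,\zeta)\cdot(z_0,z_k)=(t^{\tilde k}\zeta\,z_0\,,\,t^{\tilde k}\zeta^{-1}z_k)\ .
\]
Let $\Ocal_{\Dscr_\infty}(s,i)$ be the line bundle of the character $t^s\zeta^i$.\footnote{This agrees with \cite[Section~4.1]{BPSS}, where $\mu_k$ has a coordinate $\omega$ with $\zeta=\omega$ for even $k$ and $\zeta=\omega^{(k+1)/2}$ for odd $k$.} Its sections are the polynomials in $z_0,z_k$ of that weight, so
\begin{equation}\label{eq:negative}
H^0\big(\Dscr_\infty,\Ocal_{\Dscr_\infty}(s,i)\big)=0\qquad\text{for } s<0\ .
\end{equation}
Away from $Z$ we have $\omega_i=i\,\Dscr_0-i\tilde k\,\Dscr_\infty$, which has weight $\zeta^i$. Hence $\Ocal_{\Dscr_\infty}(s,i)=\Rcal_i(s\Dscr_\infty)|_{\Dscr_\infty}$. By \eqref{eq:omega}, the degree of this line bundle does not depend on $i$.

\subsection{Euler characteristics}

\begin{lemma}\label{lem:acyclic}
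For $j=0,\dots,k-1$, all cohomology groups of $\Rcal_j(-\Dscr_\infty)$ vanish.
\end{lemma}

\begin{proof}
The invariant divisors of this line bundle are $B=D(g)-\Dscr_\infty$, where $g-g_j$ is affine linear. If $a\in\Z$ is the slope of $g-g_j$, every increment $g(l+1)-g(l)$ is $a-1$ or $a$. So $g$ is monotone, and $I:=\{l\mid g(l)<0\}$ is an initial or a final segment of $\{0,\dots,k\}$.

The coefficient of $\Dscr_\infty$ in $B$ is $-\tilde k\,(g(0)+g(k))-1$. It is negative if $I$ is empty, and positive if $I=\{0,\dots,k\}$. Thus $V_B$ is neither empty nor the whole cycle. As the vertex $\infty$ is adjacent to both $0$ and $k$, the graph $V_B$ is a path. Now apply \eqref{eq:toric}.
\end{proof}

\begin{proposition}\label{prop:euler}
If $\lambda\in\omega_j+\Qfrak$, then $\chi\big(\Ocal_{\Xscr_k}(\lambda-\Dscr_\infty)\big)=\frac12\,(\lambda^2-\omega_j^2)$.
\end{proposition}

\begin{proof}
Both sides vanish for $\lambda=\omega_j$, by Lemma~\ref{lem:acyclic}. Replace $\lambda$ by $\lambda+\Dscr_l$, where $1\leq l\leq k-1$. The restriction sequence for $\Dscr_l\simeq\PP^1$ shows that the left-hand side changes by $\chi(\Ocal_{\PP^1}(\lambda\cdot\Dscr_l-2))=\lambda\cdot\Dscr_l-1$. The right-hand side changes by the same amount.
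\end{proof}

\section{Moduli spaces of framed sheaves}

\subsection{Preliminaries on framed sheaves}\label{sec:framed}

Put $\Fcal_\infty^{s,\vec w}:=\bigoplus_{i=0}^{k-1}\Ocal_{\Dscr_\infty}(s,i)^{\oplus w_i}$. Theorem~\ref{thm:BS} provides a moduli scheme of $(\Dscr_\infty,\Fcal_\infty^{s,\vec w})$-framed sheaves for each Hilbert polynomial. In the disjoint union of these schemes, let
\[
\Mcal=\Mcal_{r,\vec u,\Delta}(\Xscr_k,\Dscr_\infty,\Fcal_\infty^{s,\vec w})
\]
be the open and closed subscheme on which
\[
{\rm c}_1(\Ecal)=\sum_{i=1}^{k-1}u_i\,\omega_i+s\,r\,\Dscr_\infty\ ,\qquad
\Delta(\Ecal):=\int_{\Xscr_k}\Big({\rm c}_2(\Ecal)-\frac{r-1}{2r}\,{\rm c}_1(\Ecal)^2\Big)=\Delta\ .
\]
Twisting by $\Ocal_{\Xscr_k}(-s\Dscr_\infty)$ preserves the discriminant and the groups $\Ext^i(\Ecal,\Ecal(-\Dscr_\infty))$. We therefore assume in all proofs that $s=0$, and write $\Fcal:=\Fcal_\infty^{0,\vec w}$.

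Choose $c_1,\dots,c_r\in\{0,\dots,k-1\}$ so that each value $i$ occurs $w_i$ times. Put
\[
\Wcal:=\bigoplus_{\alpha=1}^r\Rcal_{c_\alpha}\qquad\text{and}\qquad\Uscr:=\Xscr_k\setminus Z\ .
\]
Then $\Wcal|_{\Dscr_\infty}=\Fcal$. A torsion free sheaf which is identified with $\Wcal$ near $\Dscr_\infty$ will always carry the resulting framing.

\subsection{Smoothness of the moduli space}

\begin{proposition}\label{prop:vanishing}
For every framed sheaf $\Ecal$, the group $\Ext^i(\Ecal,\Ecal(-\Dscr_\infty))$ vanishes for $i=0,2$. Consequently $\Mcal$ is smooth, and its dimension at $[(\Ecal,\phi)]$ is $-\chi(\Ecal,\Ecal(-\Dscr_\infty))$.
\end{proposition}

\begin{proof}
Let $f\colon\Ecal\to\Ecal(-n\Dscr_\infty)$ be nonzero, with $n\geq1$. Since $\Ecal$ is torsion free, $f$ is nonzero at the generic point. So there is a largest $m\geq n$ such that $f$ factors through $\Ecal(-m\Dscr_\infty)$. Restriction to $\Dscr_\infty$ then gives a nonzero map $\Fcal\to\Fcal\otimes\Ocal_{\Dscr_\infty}(-m,0)$, contradicting \eqref{eq:negative}. Thus $\Hom(\Ecal,\Ecal(-n\Dscr_\infty))=0$ for all $n\geq1$.

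The case $n=1$ is the claim for $i=0$. The case $n=2\tilde k$ is the claim for $i=2$, by Serre duality and \eqref{eq:canonical}. The rest follows from Theorem~\ref{thm:BS}.
\end{proof}

\subsection{Degeneration}

Let $\bl=(\lambda_1,\dots,\lambda_r)$ with $\lambda_\alpha\in\omega_{c_\alpha}+\Qfrak$. We view $\lambda_\alpha$ as the sum of the divisor $\omega_{c_\alpha}$ and a divisor supported on $Z$. Then
\[
\Lcal_\bl:=\bigoplus_{\alpha=1}^r\Ocal_{\Xscr_k}(\lambda_\alpha)
\]
coincides with $\Wcal$ on $\Uscr$.

\begin{definition}
A framed sheaf is \emph{of type $\bl$} if it is a subsheaf $\Ecal\subset\Lcal_\bl$ whose quotient has finite length and is supported in $X_k$. We denote by $\Mcal_\bl\subset\Mcal$ the set of points represented by such sheaves.
\end{definition}

\begin{proposition}\label{prop:degeneration}
Every connected component of $\Mcal$ meets some $\Mcal_\bl$.
\end{proposition}

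\begin{proof}
We move a given framed sheaf $(\Ecal,\phi)$ in two flat families over $\A^1=\operatorname{Spec}\CC[t]$. Recall that a sheaf is flat over $\A^1$ when it has no $\CC[t]$-torsion. Let
\[
\imath\colon\Uscr\hookrightarrow\Xscr_k\qquad\text{and}\qquad\jmath\colon\Vscr:=(\Xscr_k\times\A^1)\setminus(Z\times\{0\})\hookrightarrow\Xscr_k\times\A^1
\]
be the inclusions.

\smallskip\noindent\emph{Step 1: rescaling.}
Consider the $G$-equivariant map
\[
(z_0,\dots,z_k,z_\infty;t)\longmapsto(z_0,\dots,z_k,t\,z_\infty)\ .
\]
For $z\in Y$ its value lies in $Y$ if $t\neq0$ or $z_1\cdots z_{k-1}\neq0$. So it defines a morphism $h\colon\Vscr\to\Xscr_k$. On $\Dscr_\infty\times\A^1$ this is the projection to $\Dscr_\infty$. Over $t\neq0$ it is an action of $\CC^*$ on $\Xscr_k$, and over $t=0$ it is a retraction $h_0\colon\Uscr\to\Dscr_\infty$.

It follows that $h^*\Ecal$ is framed by $\phi$ along $\Dscr_\infty\times\A^1$. It is torsion free over $t\neq0$, and it is locally free near $t=0$ because $\Ecal$ is locally free near $\Dscr_\infty$. Its fibre at $t=0$ is identified by $\phi$ with $h_0^*\Fcal$. The latter is $\Wcal|_\Uscr$, since $\Wcal$ is given by characters of $G$ and $h_0$ comes from a $G$-equivariant map.

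Let $\Gcal$ be any coherent extension of $h^*\Ecal$ to $\Xscr_k\times\A^1$. As $Z\times\{0\}$ has codimension two, we have $\jmath_*h^*\Ecal\subset\jmath_*\jmath^*\Gcal^{\vee\vee}=\Gcal^{\vee\vee}$. Hence $\jmath_*h^*\Ecal$ is coherent and torsion free, and so flat over $\A^1$. Its fibre at $t=1$ is $\Ecal$; let $\Ecal'$ be its fibre at $t=0$. Applying the left exact functor $\jmath_*$ to
\[
0\longrightarrow h^*\Ecal\xrightarrow{\ t\ }h^*\Ecal\longrightarrow\Wcal|_\Uscr\longrightarrow0
\]
gives an inclusion $\Ecal'\subset\imath_*(\Wcal|_\Uscr)$ which is an equality on $\Uscr$. In particular $\Ecal'$ is torsion free, so we have a family of framed sheaves joining $\Ecal$ to $\Ecal'$.

\smallskip\noindent\emph{Step 2: splitting.}
Filter $\Ecal'$ by the subsheaves
\[
\Ecal'_\alpha:=\Ecal'\cap\bigoplus_{\beta\leq\alpha}\imath_*(\Rcal_{c_\beta}|_\Uscr)\ ,
\]
with $\Ecal'_0=0$ and $\Ecal'_\alpha=\Ecal'$ for $\alpha\geq r$. The Rees module $\bigoplus_{\alpha\geq1}t^\alpha\Ecal'_\alpha\subset\Ecal'[t]$ is a flat family. Its fibre at $t=1$ is $\Ecal'$, and its fibre at $t=0$ is $\Ecal'':=\bigoplus_{\alpha=1}^r\Ecal'_\alpha/\Ecal'_{\alpha-1}$. On $\Uscr\times\A^1$ it equals $\bigoplus_{\alpha=1}^r t^\alpha\Rcal_{c_\alpha}[t]\simeq\Wcal[t]$, which gives it a framing extending that of $\Ecal'$.

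The quotient $\Ecal'_\alpha/\Ecal'_{\alpha-1}$ is a coherent subsheaf of $\imath_*(\Rcal_{c_\alpha}|_\Uscr)$, equal to $\Rcal_{c_\alpha}$ on $\Uscr$. It is thus torsion free of rank one. Since $Z$ lies in the smooth surface $X_k$, its double dual is $\Rcal_{c_\alpha}$ twisted by a divisor supported on $Z$, and it differs from its double dual at finitely many points of $Z$. So $\Ecal''$ is of type $\bl$ for some $\bl$.
\end{proof}

\subsection{Dimension formula}

\begin{proposition}\label{prop:dimension}
Every connected component of $\Mcal$ has dimension
\[
2r\,\Delta-\frac12\,\sum_{j=1}^{k-1}(C^{-1})^{jj}\ \vec w\cdot\vec w(j)\ .
\]
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:vanishing} and~\ref{prop:degeneration}, it suffices to compute $-\chi(\Ecal,\Ecal(-\Dscr_\infty))$ when $\Ecal\subset\Lcal_\bl$ is of type $\bl$, say of colength $n$. Then ${\rm c}_1(\Ecal)=\sum_\alpha\lambda_\alpha$ and ${\rm c}_2(\Ecal)=n+\sum_{\alpha<\beta}\lambda_\alpha\cdot\lambda_\beta$, so
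\[
2r\,\Delta=2r\,n-\frac12\sum_{\alpha,\beta=1}^r(\lambda_\beta-\lambda_\alpha)^2\ .
\]
For points $p,q\in X_k$ and a line bundle $\Lcal$, the Koszul resolution gives $\chi(\Lcal,\Ocal_p)=\chi(\Ocal_p,\Lcal)=1$ and $\chi(\Ocal_p,\Ocal_q)=0$. Let $c_{\beta\alpha}\in\{0,\dots,k-1\}$ be the residue of $c_\beta-c_\alpha$ modulo $k$. By additivity, \eqref{eq:cosets} and Proposition~\ref{prop:euler},
\begin{align*}
-\chi\big(\Ecal,\Ecal(-\Dscr_\infty)\big)
&=2r\,n-\sum_{\alpha,\beta}\chi\big(\Ocal_{\Xscr_k}(\lambda_\beta-\lambda_\alpha-\Dscr_\infty)\big)\\
&=2r\,n-\frac12\sum_{\alpha,\beta}\big((\lambda_\beta-\lambda_\alpha)^2-\omega_{c_{\beta\alpha}}^2\big)
\ =\ 2r\,\Delta+\frac12\sum_{\alpha,\beta}\omega_{c_{\beta\alpha}}^2\ .
\end{align*}
There are $\vec w\cdot\vec w(j)$ pairs $(\alpha,\beta)$ with $c_{\beta\alpha}=j$. The formula now follows from \eqref{eq:omega} and $\omega_0=0$.
\end{proof}

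\subsection{Irreducibility}\label{sec:irreducibility}

By a \emph{chain} we mean a divisor $\Gamma=\Dscr_a+\Dscr_{a+1}+\dots+\Dscr_b$ with $1\leq a\leq b\leq k-1$.

\begin{lemma}\label{lem:points}
Each nonempty $\Mcal_\bl$ is connected.
\end{lemma}

\begin{proof}
All sheaves in $\Mcal_\bl$ have the same colength $n=\Delta-\Delta(\Lcal_\bl)$. Each is obtained from $\Lcal_\bl$ by taking, $n$ times in succession, the kernel of a surjection onto some $\Ocal_p$ with $p\in X_k$. These choices are parameterized as follows. Let $S_0$ be a point, carrying the sheaf $\Kcal_0:=\Lcal_\bl$. Given a flat family $\Kcal_i$ on $\Xscr_k\times S_i$, the scheme $S_{i+1}:=\PP(\Kcal_i|_{X_k\times S_i})$ parameterizes the length one quotients of its members at points of $X_k$, and their kernels form a flat family $\Kcal_{i+1}$.

The map $S_{i+1}\to X_k\times S_i$ is proper, and its fibres are nonempty projective spaces. By induction $S_n$ is connected, and $\Mcal_\bl$ is its image.
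\end{proof}

\begin{lemma}\label{lem:move}
Suppose that $\Mcal_\bl\neq\emptyset$ and that $(\lambda_\alpha-\lambda_\beta)\cdot\Gamma\geq2$ for a chain $\Gamma$. Then there is a chain $\Gamma'\leq\Gamma$ with the following property. If $\bl'$ is obtained from $\bl$ by replacing $(\lambda_\alpha,\lambda_\beta)$ with $(\lambda_\alpha+\Gamma',\lambda_\beta-\Gamma')$, then $\Mcal_{\bl'}$ is nonempty and lies in the same connected component as $\Mcal_\bl$.
\end{lemma}

\begin{proof}
Put $x:=\lambda_\alpha-\lambda_\beta$, and let $\Gamma'\leq\Gamma$ be a minimal chain with $x\cdot\Gamma'\geq2$. Put $\Acal:=\Ocal_{\Xscr_k}(\lambda_\alpha+\Gamma')$ and $\Bcal:=\Ocal_{\Xscr_k}(\lambda_\beta)$.

We first find an injective map $f\colon\Bcal|_{\Gamma'}\to\Acal|_{\Gamma'}$. If $\Gamma'$ is a single curve, it exists because $(x+\Gamma')\cdot\Gamma'\geq0$. Otherwise, whenever $\Gamma'$ is cut into two chains, $x$ has degree at most one on each by minimality, hence exactly one on each. So the degrees of $x$ on the components of $\Gamma'$ are $1,0,\dots,0,1$, while those of $\Gamma'$ are $-1,0,\dots,0,-1$. A line bundle on a chain of rational curves is determined by its degrees. We may therefore take $f$ to be an isomorphism.

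For every $t\in\A^1$, the map
\[
(t\,f\,,\,1-t)\colon\ \Bcal|_{\Gamma'}\longrightarrow\Acal|_{\Gamma'}\oplus\Bcal|_{\Gamma'}
\]
is injective. Its cokernels $\Qcal_t$ thus form a flat family, and so do the torsion free sheaves $\Gcal_t:=\ker(\Acal\oplus\Bcal\to\Qcal_t)$. We have $\Qcal_0=\Acal|_{\Gamma'}$ and $\Qcal_1=\operatorname{coker}(f)\oplus\Bcal|_{\Gamma'}$. Hence $\Gcal_0=\Ocal_{\Xscr_k}(\lambda_\alpha)\oplus\Ocal_{\Xscr_k}(\lambda_\beta)$, while $\Gcal_1$ has finite colength in $\Ocal_{\Xscr_k}(\lambda_\alpha+\Gamma')\oplus\Ocal_{\Xscr_k}(\lambda_\beta-\Gamma')$.

Add the other $r-2$ summands of $\Lcal_\bl$ to $\Gcal_t$. The resulting family is constant and equal to $\Wcal$ on $\Uscr$. Take the kernel of a fixed surjection onto a sheaf of length $\Delta-\Delta(\Lcal_\bl)$ supported in $X_k\setminus Z$. This gives a morphism $\A^1\to\Mcal$ which sends $0$ into $\Mcal_\bl$ and $1$ into $\Mcal_{\bl'}$.
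\end{proof}

\begin{proposition}\label{prop:connected}
If $\Mcal$ is nonempty, it is connected.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:degeneration} and Lemma~\ref{lem:points}, it is enough to show that any two nonempty sets $\Mcal_\bl$ and $\Mcal_\bn$ with $\bl\neq\bn$ lie in the same component. Let $\alpha$ be the first index with $\lambda_\alpha\neq\nu_\alpha$, and write
\[
\nu_\alpha-\lambda_\alpha=\sum_{l=1}^{k-1}y_l\,\Dscr_l\ ,\qquad y_0:=y_k:=0\ .
\]
Exchanging $\bl$ and $\bn$ if necessary, we may assume that $\max_l y_l>0$. Let $\Gamma=\Dscr_a+\dots+\Dscr_b$ be a maximal chain along which $y_l$ takes its maximum value. Then
\[
(\lambda_\alpha-\nu_\alpha)\cdot\Gamma=(y_a-y_{a-1})+(y_b-y_{b+1})\geq2\ .
\]
The first Chern classes agree, so $\sum_{\beta\geq\alpha}(\nu_\beta-\lambda_\beta)=0$. Hence $(\nu_\beta-\lambda_\beta)\cdot\Gamma\geq1$ for some $\beta>\alpha$. Adding the two inequalities, we get
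\[
(\lambda_\alpha-\lambda_\beta)\cdot\Gamma+(\nu_\beta-\nu_\alpha)\cdot\Gamma\geq3\ .
\]
One of these two integers is at least $2$. If it is the first, Lemma~\ref{lem:move} lets us add a chain $\Gamma'\leq\Gamma$ to $\lambda_\alpha$ and subtract it from $\lambda_\beta$. If it is the second, it lets us add such a chain to $\nu_\beta$ and subtract it from $\nu_\alpha$.

Either move leaves the two connected components unchanged, does not affect the entries before the $\alpha$-th, and strictly decreases $\sum_l|y_l|$. After finitely many moves the first $\alpha$ entries of the two tuples agree. Continuing with the later entries, we arrive at $\bl=\bn$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k\geq2$, $s\in\Z$, $\vec u\in\Z^{k-1}$, $\Delta\in\Q$ and $\vec w\in\N^k$ with $r=\sum_iw_i>0$. Whenever it is nonempty, $\Mcal_{r,\vec u,\Delta}(\Xscr_k,\Dscr_\infty,\Fcal_\infty^{s,\vec w})$ is smooth, irreducible and quasi-projective, of dimension
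\[
2r\,\Delta-\frac12\,\sum_{j=1}^{k-1}\,(C^{-1})^{jj}\ \vec w\cdot\vec w(j)\ .
\]
Its tangent space at $[(\Ecal,\phi)]$ is $\Ext^1(\Ecal,\Ecal(-\Dscr_\infty))$.
\end{theorem}

\begin{proof}
The scheme $\Mcal$ is smooth by Proposition~\ref{prop:vanishing} and connected by Proposition~\ref{prop:connected}, hence irreducible. Being connected, it is a component of one of the moduli schemes of Theorem~\ref{thm:BS}. It is therefore quasi-projective and has the stated tangent spaces. Its dimension is given by Proposition~\ref{prop:dimension}.
\end{proof}

\begin{remark}
The same method gives the other formula of \cite[Appendix~A]{BPSS}, which computes the rank of the natural bundle. For $s=0$ and $\Ecal$ of type $\bl$ and colength $n$, Proposition~\ref{prop:euler} yields
\[
-\chi\big(\Ecal(-\Dscr_\infty)\big)=n-\frac12\sum_{\alpha=1}^r\big(\lambda_\alpha^2-\omega_{c_\alpha}^2\big)=\Delta+\frac1{2r}\,\vec u\cdot C^{-1}\vec u-\frac12\sum_{j=1}^{k-1}(C^{-1})^{jj}\,w_j\ .
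\]
By Proposition~\ref{prop:degeneration}, the two outer terms agree at every point of $\Mcal$.
\end{remark}

\end{document}
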